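\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bigo}{{\mathrm{O}}}
\newcommand{\dist}{{\mathrm{dist}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{REFINING APPROXIMATE SUBDIVISIONS IN OPTIMAL TIME AND SIZE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We make an approximate subdivision with $n$ curves consistent in optimal
$\bigo(n\log n)$ time, with no loss of accuracy.  The previous bound, due to
Milenkovic, Sacks, and Trac, is $\bigo(n\log n+k)$ for $k=\bigo(n^2)$
consistency violations.  Our output has a representation of linear size, and on
generic input it splits every curve as few times as possible.  For curves of
bounded complexity and any fixed $\eps>0$, we also compute in $\bigo(n\log n)$
time an explicit consistent subdivision with $\bigo(n)$ curves whose error is
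$1+\eps$ times a given bound on the input error.  We prove that linear size is
impossible for $\eps=0$.
\end{abstract}

\section{Introduction}

A program that overlays or transforms curved shapes in floating point produces a
set of curves and a vertical order on them.  Each pair of curves is ordered
correctly up to a small error, $\delta$, yet there may be no planar subdivision
with the computed endpoints and order.  A \emph{refinement algorithm} repairs
such an output by routing some curves through the endpoints of others.  We
determine the cost of this repair and the size of its result.

\subsection{Prior work}

Milenkovic, Sacks, and Trac \cite{mst}, henceforth MST, introduced the problem,
following work on approximate arrangements \cite{ms}.  They express consistency
by four constraints.  Their main theorem is that $n$ curves with $k$ constraint
violations can be refined in $\bigo(n\log n+k)$ time, with output error
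$\delta$.  We know of no later improvement.  Certified subdivision methods
\cite{lsvy,bb} avoid inconsistency by increasing the resolution, so they do not
repair a given order.

The tools that we use have several sources.  Rerouting edges through vertices
underlies shortest path rounding \cite{m} and snap rounding.  Treating parallel
pieces as one bundle speeds up snap rounding \cite{bho,h} and the computation of
homotopic shortest paths \cite{ekl}.  Cabello et al.\ \cite{clms} replace
monotone paths by their ranks in the vertical order.  Taut strings are known to
minimize the number of extrema of a function in a tube \cite{dk}.  Our step~1
adapts the partitioning method for isotonic regression \cite{stout}.  The
forward sweep in step~2 follows step~3 of MST, and our realizations lie in
staircase regions like theirs.

\subsection{The Cost of Inconsistency}

The parameter $k$ can far exceed the work that is needed.  Take $n/2$ segments
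from the origin to $(1,1+\delta/2)$ and order them below $n/2$ segments from the
origin to $(1,1)$.  There are $n^2/4$ violations, and the MST algorithm visits
each of them, although $n/2$ splits suffice.

Other inputs need $\Omega(n^2)$ splits, because many curves are squeezed through
many common points.  To beat quadratic time on these, we must split many curves
in one operation.  To get a small explicit output, we must also merge pieces.
Two pieces with the same endpoints can be far apart in between, so merging calls
for a geometric argument.

\subsection{Contribution and Organization}

We remove $k$ from the running time and keep the primitives and the error bound
of MST (Thm.~\ref{t-main}).  The output consists of $\bigo(n)$ bundles.  It can
be expanded in $\bigo(n\log n+s)$ time, where $s$ is the minimum number of
splits in any consistent refinement.  For curves of bounded complexity, we
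obtain an explicit output of linear size with error $(1+\eps)\delta$, and one of
nearly linear size with error $\delta$ (Thm.~\ref{t-merge}).  Linear size with
error $\delta$ would be the ideal statement.  We show that it is false
(Thm.~\ref{t-lower}).

Sec.~\ref{s-concepts} gives the definitions and states the theorems.
Sec.~\ref{s-refine} describes the algorithm, and
Secs.~\ref{s-correct}--\ref{s-error} prove Thm.~\ref{t-main}.  Merging is the
subject of Sec.~\ref{s-merge} and lower bounds that of Sec.~\ref{s-lower}.

\section{Concepts}\label{s-concepts}

We use the model of MST.  A curve, $e[a,b]$, excludes its endpoints, $a$ and
$b$ with $a_x\leq b_x$.  It is piecewise algebraic and weakly monotone in both
coordinates.  It is \emph{vertical} if $a_x=b_x$.  Otherwise it is
\emph{increasing}, \emph{horizontal}, or \emph{decreasing} according to the sign
of $b_y-a_y$.  Increasing and decreasing curves are \emph{slanted}.  Two sets
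\emph{overlap} if some vertical line meets both.  We write $e<_yf$ if they
overlap and $e$ is strictly below $f$ on every such line.

The input carries an order that need not match its geometry.  It is consistent
when the curves can be redrawn to match the order.

\begin{definition}[approximate subdivision]
An {\em approximate subdivision\/} is a finite set of curves with an acyclic
relation, $\prec$, that compares two distinct curves iff they overlap.  A
{\em realization\/} assigns to each $e$ a curve, $\rho(e)$, with the same
endpoints, such that no $\rho(e)$ meets the closure of another and $e\prec f$
implies $\rho(e)<_y\rho(f)$.  An approximate subdivision is {\em consistent\/}
if it has a realization.
\end{definition}

\begin{definition}[$\delta$-accurate]
A {\em $\delta$-deformation\/} of $e$ is a weakly $x$-monotone path,
$\tilde e$, with the endpoints of $e$ and at Hausdorff distance less than
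$\delta$ from $e$.  An approximate subdivision is {\em $\delta$-accurate\/} if
every pair $e\prec f$ has $\delta$-deformations with $\tilde e<_y\tilde f$.
\end{definition}

The endpoints of the input curves are the \emph{vertices}.  A vertical line
through a vertex is a \emph{column}, and the open strip between consecutive
columns is a \emph{slab}.  The \emph{ranks} $1,\ldots,n$ number the curves in a
linear extension of $\prec$.  They are obtained by sorting the poset heights
that MST store with the curves.

A refinement replaces each curve by a chain.  Two chains can be forced along the
same horizontal or vertical segment, and then no realization separates them.  We
therefore make explicit the convention that such segments are shared and that
two vertical curves are ordered by their positions.

\begin{definition}[refinement]
A {\em merged refinement\/} of $S$ is an approximate subdivision on the same
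vertices that is the union of weakly $x$-monotone chains, $C(e)$ for $e\in S$,
where $C(e)$ joins the endpoints of $e$.  If $e\prec f$, and $e'\in C(e)$ and
$f'\in C(f)$ overlap, then $e'\prec f'$ unless $e'=f'$ or both are vertical.
It is a {\em refinement\/} if no slanted curve belongs to two chains.  Its
number of {\em splits\/} is $\sum_e(|C(e)|-1)$.
\end{definition}

\begin{definition}[$\tau$-refinement]
A (merged) {\em $\tau$-refinement\/} is a (merged) refinement with a realization
in which every point of $\rho(e')$ is at distance at most $\tau$ from $e$, for
all $e\in S$ and $e'\in C(e)$.
\end{definition}

In either version, a point that is farther than $\tau$ from $e$ lies on the same
side of the realized chain as of $e$.  Thus both versions represent the input
shape equally well.  As in MST, the algorithms output endpoints and order, and
the realization appears only in the analysis.

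Throughout, $S$ is a $\delta$-accurate approximate subdivision with $n$ curves,
and $s$ is the minimum number of splits in a consistent refinement of $S$.  The
primitives of the first theorem are coordinate comparison and the distance from
a vertex to a curve.

\begin{theorem}\label{t-main}
The refinement algorithm, which is not given $\delta$, computes a representation
of a $\delta$-refinement of $S$ in $\bigo(n\log n)$ time and $\bigo(n)$ space.
\begin{enumerate}
\item[(a)] Any chain can be listed in $\bigo(\log n+|C(e)|)$ time.
\item[(b)] The refinement has at most $3s+7n$ curves, and they can be listed in
  $\bigo(n\log n+s)$ time.
\item[(c)] If distinct vertices differ in both coordinates, no consistent
  refinement has a shorter chain for any curve.
\end{enumerate}
\end{theorem}

An algorithm that performs its splits one at a time needs $\Omega(s)$ time, so
even the bound in (b) is never worse than that of MST.

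Curves have \emph{bounded complexity} if each consists of $\bigo(1)$ algebraic
arcs of degree $\bigo(1)$.  For such curves we assume that algebraic problems of
constant size are solved at unit cost.  Let $\lambda_c(n)$ be the maximum length
of a Davenport--Schinzel sequence of order $c$ on $n$ symbols, which is
$\bigo(n\log^*n)$ for fixed $c$ \cite{sa}.

\begin{theorem}\label{t-merge}
Suppose that the curves have bounded complexity and that $\delta$ is given.  We
can list the curves of
\begin{enumerate}
\item[(a)] a merged $(1+\eps)\delta$-refinement with $\bigo(n/\eps^2)$ curves in
  $\bigo(\eps^{-2}n\log n)$ time, for any $0<\eps\leq1$;
\item[(b)] a merged $\delta$-refinement with $\bigo(\lambda_c(n)\log n)$ curves
  in $\bigo(\lambda_c(n)\log^2n)$ time, for a constant $c$.
\end{enumerate}
\end{theorem}

The last theorem shows that the time is optimal and that linear size requires
merging, bounded complexity, and a positive $\eps$.

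\begin{theorem}\label{t-lower}
\mbox{}
\begin{enumerate}
\item[(a)] Listing the chains of a consistent refinement takes $\Omega(n\log n)$
  time in the algebraic computation tree model, even when $s\leq n$.
\item[(b)] There are inputs of line segments whose $\delta$-refinements have
  $\Omega(n^2)$ curves.
\item[(c)] For every $C$, there are polygonal inputs whose merged
  $C\delta$-refinements have $\Omega(n^2)$ curves.
\item[(d)] For every $C$, there is an input whose merged $\delta$-refinements
  have more than $Cn$ curves, although each input curve consists of at most five
  line segments and parabolic arcs.
\end{enumerate}
\end{theorem}

\section{Refinement Algorithm}\label{s-refine}

The algorithm works on intervals of ranks.  For a rank, $r$, and a column, $x$,
let $l(r,x)$ be the greatest height of an endpoint in the column of a curve of
rank at most $r$.  Let $h(r,x)$ be the least height of an endpoint in the column
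of a curve of rank at least $r$.  The default values are $-\infty$ and $\infty$.
The rank is \emph{free} at $x$ if $l<h$ and \emph{pinched} otherwise.  If it is
free, no vertex of the column has its height in $(l,h)$.  A curve is pinched at
the columns of its endpoints.

These definitions apply to every rank, whether or not its curve reaches the
column.  A column with $m$ endpoints cuts the ranks into at most $2m+1$
\emph{classes}: the single ranks with an endpoint there, and the intervals
between them.  Both $l$ and $h$ are constant on a class.  To \emph{clamp} a
number to a closed interval is to replace it by the nearest point of the
interval.

\paragraph{Step 1}

This step decides where pinched chains enter and leave each column.  In the
example of the introduction, all the chains could enter the last column at
height~1 and the low-ranked ones could then climb to their endpoint.  They could
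equally enter at the upper vertex.  In general, distances must decide.

Let $e_1,\ldots,e_m$, in rank order, be the non-vertical curves whose right
endpoints lie in column $x$.  Let their endpoint heights be $y_1,\ldots,y_m$,
which form a set $Y$, and let $D_i(y)=\dist((x,y),e_i)$.  Compute targets
$t_1\leq\cdots\leq t_m$ by the following recursion, which starts with all the
curves and all of $Y$.
\begin{enumerate}
\item If one height remains, it is the target of the remaining curves.
\item Otherwise halve the sorted heights.  Let $y'$ be the last height of the
  lower half and $y''$ the first of the upper half.
\item Sending $e_i$ low costs $D_i(\min(y_i,y'))$ and sending it high costs
  $D_i(\max(y_i,y''))$.  Send a prefix of the curves low and the rest high, so
  as to minimize the largest cost.
\item Recurse on each half that received a curve.
\end{enumerate}
The \emph{entry height} of a pinched rank, $r$, is the largest target of a curve
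of rank at most $r$ (or $-\infty$), clamped to $[h(r,x),l(r,x)]$.  It is the
height of a vertex.  The \emph{exit height} is obtained likewise from the left
endpoints in the column.

Each rank now has a left and a right \emph{gate} at each column.  Both equal
$[l,h]$ if the rank is free.  Otherwise they are single points, the entry height
and the exit height.

\paragraph{Step 2}

This step finds the free columns at which a chain must turn.  Consider a curve
that goes from height 0 to height 3 through the gates $[2,\infty)$ and
$(-\infty,1]$.  A traveler who changes height only when forced crosses them at
heights 2 and 1, and so does one who travels backward.  Two splits are needed.
With gates $[1,\infty)$ and $(-\infty,2]$, the forward heights are $1,1$, the
backward heights are $2,2$, and no split is needed.

Give each rank a forward value, $F$, initially 0.  Sweep from left to right and
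clamp $F$ to each gate in turn.  Define the backward value, $B$, by a sweep from
right to left.  A rank \emph{turns} at a free column if the clamped values
satisfy $F=B=l$ or $F=B=h$.  Its entry and exit heights there are this common
value.  A \emph{stop} of a rank is a column where it is pinched or turns.

\paragraph{Step 3}

The chain of a non-vertical curve visits the stops of its rank in its closed
$x$-range.  Between consecutive stops it has one curve, called a \emph{piece},
from the exit vertex of the first to the entry vertex of the second.  It also
has vertical \emph{runs}: from its left endpoint to its first exit vertex, from
entry to exit at each inner stop, and from its last entry vertex to its right
endpoint.  The chain of a vertical curve is one run.  Runs are split at all
their vertices.  Coincident horizontal or vertical curves are identified.
Overlapping curves are ordered by the ranks of their chains, unless both are
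vertical.

We do not build the chains.  We record the stops by intervals of ranks, and we
sweep a third time, keeping the latest record of each rank.  When a new record
overwrites an interval of ranks that share an old record, we output a
\emph{bundle}: that interval, the old exit vertex, $u$, and the new entry
vertex, $v$.  No curve with its rank in the interval has an endpoint strictly
between $u_x$ and $v_x$.  Hence each such curve either spans $(u_x,v_x)$ or
misses it.  Those that span it are the \emph{members} of the bundle.  They all
have a piece from $u$ to $v$, with the same gates in between.

\section{Correctness}\label{s-correct}

We bound the running time, describe the pieces, and compare the output with an
arbitrary consistent refinement.  Consistency of the output is proved together
with its accuracy in Sec.~\ref{s-error}.

\begin{lemma}\label{l-mono}
At each column, both ends of the left gate and of the right gate are
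nondecreasing in the rank.  So are $F$ and $B$ at every stage of their sweeps.
\end{lemma}
\begin{proof}
The functions $l$ and $h$ are nondecreasing in $r$, and clamping is monotone in
the number and in the ends of the interval.  This settles two free ranks and two
pinched ranks.  If $r$ is free and $r'>r$ is pinched, the gates of $r'$ are at
or above $h(r')\geq h(r)$.  The case $r'<r$ is symmetric.  The claim about $F$
and $B$ follows by induction.
\end{proof}

\begin{lemma}\label{l-time}
The algorithm takes $\bigo(n\log n)$ time and $\bigo(n)$ space, and produces
$\bigo(n)$ records and bundles.  A chain can then be listed in
$\bigo(\log n+|C(e)|)$ time, and all $N$ output curves in $\bigo(n\log n+N)$
time.
\end{lemma}
\begin{proof}
Step~1 spends linear time on each of $\bigo(\log m)$ recursion levels in a
column with $m$ endpoints.  The gates are constant on classes, of which there
are $\bigo(n)$ in all.

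Store $F$ as a step function of the rank in a balanced tree.  By
Lem.~\ref{l-mono}, it can be searched by rank or by value.  Clamping a class
overwrites a prefix and a suffix of the class with constants.  Locate these for
all the classes of the column, then overwrite them.  Each overwrite creates
$\bigo(1)$ steps, and each step is deleted at most once, so the sweep takes
$\bigo(n\log n)$ time.  The same holds for $B$.  The ranks of a free class with
$F=l$ form a prefix, as do those with $B=l$, and likewise for $h$ with suffixes.
Thus each class gives at most two records.  The same accounting bounds the time
and the number of bundles in step~3.

To list chains, sweep over the ranks and keep the current records in a
persistent search tree keyed by column.  This takes $\bigo(n)$ space and answers
a range query in $\bigo(\log n)$ time plus the size of the answer \cite{st}.  To
list the output curves, sweep with a tree of the curves that span the current
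slab.  Report one curve per member of each slanted bundle and one per horizontal
bundle that has a member, and remove the horizontal duplicates.  The vertical
curves come from the union of $\bigo(1)$ runs per class.
\end{proof}

Fix a piece from $u$ to $v$.  Number its columns $0,\ldots,p$ and call its gates
$[l_i,h_i]$, using the right gate at column 0 and the left gate at column $p$.
Let $F_i$ and $B_i$ be the values after clamping to these gates.  Then
$F_0=B_0=u_y$ and $F_p=B_p=v_y$.

\begin{lemma}\label{l-piece}
The differences $B_{i+1}-F_i$, $0\leq i<p$, all have the sign of $v_y-u_y$.  In
a horizontal piece, $F_i=B_i=u_y$, and $l_i<u_y<h_i$ for $0<i<p$.  In an
increasing piece,
\[
F_{i+1}=\max(F_i,l_{i+1}),\qquad B_i=\min(B_{i+1},h_i),
\]
and $l_i\leq F_i<B_i\leq h_i$ for $0<i<p$; moreover, $u_y=h_0$ and $v_y=l_p$.
Decreasing pieces are the mirror image.
\end{lemma}
\begin{proof}
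Let $0<i<p$.  Clamping to gate $i$ maps both $(F_{i-1},B_i)$ and $(F_i,B_{i+1})$
to $(F_i,B_i)$.  If $F_i\neq B_i$, both differences therefore have the sign of
$B_i-F_i$.  If $F_i=B_i$, this value is interior to the gate because there is no
turn.  Then clamping changed nothing and both differences vanish.  So the sign
is constant.

If it is zero, $F_i=B_{i+1}$ lies in gates $i$ and $i+1$, and all the values
agree.  If it is positive, $F_i<B_{i+1}\leq h_{i+1}$ and $B_{i+1}>F_i\geq l_i$
give the two formulas.  Then $v_y=B_p>F_{p-1}\geq u_y$.  Since $F_p>F_{p-1}$ we
have $F_p=l_p$, and since $B_0<B_1$ we have $B_0=h_0$.
\end{proof}

\begin{lemma}\label{l-gate}
In a realization of any merged refinement, let column $x$ be interior to the
$x$-range of $e'\in C(e)$.  Then $\rho(e')$ meets the column strictly between
the heights $l$ and $h$ of the rank of $e$.  In particular, $e$ is free at $x$.
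\end{lemma}
\begin{proof}
Let $q$ be an endpoint in the column of a curve, $f$, of lower rank.  Then
$f\prec e$.  The curve of $C(f)$ that ends at $q$ overlaps $e'$ and differs from
it, so it is realized below $\rho(e')$.  By continuity, $q$ is at or below some
point of $\rho(e')$.  Since $\rho(e')$ avoids $q$ and meets the column in a
connected set, it passes above $q$.  Higher ranks are symmetric.
\end{proof}

\begin{lemma}\label{l-size}
The output has at most $3s+7n$ curves.  If distinct vertices differ in both
coordinates, each chain has minimum length.
\end{lemma}
\begin{proof}
Let $C'(e)$ be the chain of a non-vertical $e$ in another consistent refinement,
and let it have $N$ non-vertical curves.  Consider the slanted pieces of $C(e)$
whose closed $x$-ranges are interior to the $x$-range of one $e'\in C'(e)$.
Their ends are turns by Lem.~\ref{l-gate}.  If such a piece is increasing,
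Lems.~\ref{l-piece} and~\ref{l-gate} show that $\rho(e')$ passes below its left
end and above its right end, so $e'$ is increasing.  Likewise for decreasing.
Suppose that there are two such pieces, say increasing, and choose them with
only horizontal pieces in between.  Then $\rho(e')$ passes above the end of the
first and below the start of the second.  These have equal heights, which
contradicts monotonicity.

Hence at most $N$ slanted pieces are of this kind.  Every other one contains one
of the $N+1$ end abscissae of $C'(e)$ in its closed $x$-range, which accounts
for at most $2N$ pieces.  Summing gives at most $3(n+s)$ slanted curves.  No
horizontal or vertical output curve contains a vertex, so each of the at most
$2n$ vertices begins at most one of each kind.  This proves the first claim.

In the generic case, all curves are slanted and each column has one vertex.  The
realization of $C'(e)$ is split at that vertex in each pinched column.  In each
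free column it passes through $[l,h]$, whether or not it is split there.  By
Lem.~\ref{l-piece}, it rises over the $x$-range of each increasing piece of
$C(e)$, so it has an increasing curve that overlaps this piece.  Likewise for
decreasing pieces.  Also by Lem.~\ref{l-piece}, the two pieces at a turn have
opposite directions, since $l<h$.  The curves of $C'(e)$ chosen for successive
pieces thus have opposite directions or are separated by a pinched column.  They
are all distinct, and $|C'(e)|\geq|C(e)|$.
\end{proof}

Exact minimality conflicts with accuracy when there are ties.  Let $m$ vertical
curves hang from a horizontal segment, and place one more far above it.  One
split at a distant vertex gives a consistent refinement, whereas an accurate one
needs $m$ splits.

\section{Error Analysis}\label{s-error}

We show that every split point is close to its curve and then construct a
realization.  The construction also covers the merged outputs of
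Sec.~\ref{s-merge}.

Extend a non-vertical curve, $e[a,b]$, by horizontal rays to the left of $a$ and
to the right of $b$.  Let $d_e(z)$ be the distance from $z$ to the extended
curve, with a negative sign below it.  Then $|d_e(z)|=\dist(z,e)$ for
$a_x\leq z_x\leq b_x$.  The function $d_e$ is 1-Lipschitz and nondecreasing in
$y$.  It is nonincreasing in $x$ if $e$ is increasing, nondecreasing in $x$ if
$e$ is decreasing, and independent of $x$ if $e$ is horizontal.  The
\emph{$\tau$-tube} of $e$ is the open set
\[
\{z:|d_e(z)|<\tau\}=\{(x,y):e^-(x)<y<e^+(x)\}.
\]
The boundaries are monotone in the same direction as $e$, with $e^-$ upper
semicontinuous and $e^+$ lower semicontinuous.

\begin{lemma}\label{l-tube}
Let $e\prec f$ and $\tau\geq\delta$.
\begin{enumerate}
\item[(i)] If both curves span a slab, $e^-<f^+$ on its closure.
\item[(ii)] If an endpoint, $q$, of $e$ has $q_x$ interior to the $x$-range of
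  $f$, then $d_f(q)<\delta$.  With the roles exchanged, $d_e(q)>-\delta$.
\item[(iii)] If $e$ and $f$ are non-vertical and their right endpoints, $q$ and
  $q'$, lie in one column with $q_y>q'_y$, then $\dist(q,f)<\delta$ or
  $\dist(q',e)<\delta$.  Likewise for left endpoints.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\delta$-deformations $\tilde e<_y\tilde f$.  Their closures lie in the
respective $\delta$-tubes when the curves are non-vertical.  For (i), every
vertical line in the closed slab contains a point of the closure of $\tilde e$
at or below a point of the closure of $\tilde f$.  For (ii), $q$ is at or below
a point of $\tilde f$; the other case is symmetric.  For (iii), which is Lem.~16
of MST, the deformations cannot both end in vertical segments, since points near
$q$ would be above points near $q'$.  If $\tilde f$ does not, $\tilde e$ reaches
the column at or below $q'$ and runs through $q'$.  Otherwise $\tilde f$ runs
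through $q$.
\end{proof}

\begin{lemma}\label{l-split}
Every vertex of $C(e)$ is at distance less than $\delta$ from $e$.
\end{lemma}
\begin{proof}
We begin with the targets.  Each $D_i$ is nonincreasing below $y_i$ and
nondecreasing above it.  So $Y_i=\{y\in Y:D_i(y)<\delta\}$ is a contiguous part
of $Y$ that contains $y_i$.  For $j<i$, we have $\min Y_j\leq\max Y_i$: either
$y_j\leq y_i$, or $Y_j$ meets $Y_i$ by Lem.~\ref{l-tube}(iii).  Hence
$t_i^*=\max_{j\leq i}\min Y_j$ lies in $Y_i$ and is nondecreasing in $i$.  In
any recursive call, sending low the curves with $t_i^*\leq y'$ makes every cost
less than $\delta$.  So the chosen costs are less than $\delta$ as well.  If
$t_i<y_i$, then $e_i$ was once sent low with $y'=t_i$, at cost $D_i(t_i)$.  The
case $t_i>y_i$ is symmetric.  Thus $D_i(t_i)<\delta$.

The entry height of $e_i$ is $t_i$ clamped to an interval that contains $y_i$.
It lies between the two and is therefore in the $\delta$-tube.  The exit height
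at a left endpoint is similar.  At an inner pinched column,
Lem.~\ref{l-tube}(ii) gives $d_e(x,l)<\delta$ and $d_e(x,h)>-\delta$, so all of
$[h,l]$ is in the tube.  Vertical runs join points of the tube and so stay in
it.  The claim is trivial for vertical $e$.

Now let $e$ turn at $q=(x,l)$; a turn at $h$ is symmetric.  We have
$d_e(q)<\delta$ by Lem.~\ref{l-tube}(ii).  Clamping a number yields at least the
minimum of the number and the top of the gate.  Since $B\leq l<h$ at this
column, some gate to the right, at or before the next pinched column, has a top,
$q'$, with $q'_y\leq q_y$.  This is an entry vertex or the top of a free gate,
so $d_e(q')>-\delta$.  If $e$ is not decreasing, $d_e(q)\geq d_e(q')>-\delta$.
If it is decreasing, use $F$ and a gate to the left.
\end{proof}

Given $\tau\geq\delta$, partition the rank interval of each slanted bundle into
subintervals.  The members in one subinterval, if any, form a \emph{group}.

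\begin{definition}[compatible]
A group from $u$ to $v$ is {\em $\tau$-compatible\/} if $f^-<g^+$ on $[u_x,v_x]$
for all members, $f$ and $g$, that have the same direction (increasing or
decreasing) as the bundle.  The boundaries are those of the $\tau$-tubes.
\end{definition}

\begin{lemma}\label{l-real}
If every group is $\tau$-compatible, replacing the pieces of each group by one
curve yields a merged $\tau$-refinement.
\end{lemma}
\begin{proof}
\emph{Forward and backward paths.}  Fix a small $\kappa>0$.  On the slab from
$x_i$ to $x_{i+1}$, let $\alpha$ equal $F_i$ up to $x_{i+1}-\kappa$ and then go
linearly to $F_{i+1}$.  Let $\beta$ go linearly from $B_i$ to $B_{i+1}$ on
$[x_i,x_i+\kappa]$ and then stay constant.  On each slab, both are nondecreasing
in the rank by Lem.~\ref{l-mono}.  By Lem.~\ref{l-piece}, both are continuous
monotone paths between the endpoints of each piece.  On its open $x$-range,
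$\alpha<\beta$, $\alpha=\beta$, or $\alpha>\beta$ according as the piece is
increasing, horizontal, or decreasing.  All members of a group, $G$, have the
same paths, $\alpha_G$ and $\beta_G$.

\emph{Increasing groups.}  Let $G$ go from $u$ to $v$.  If a member, $g$, is not
increasing, $d_g$ is nondecreasing in both coordinates.  By Lem.~\ref{l-split},
the box with corners $u$ and $v$ then lies in the tube of $g$, and we can ignore
$g$.  If $g$ is increasing, each $F_i$ is the height of $u$, of $v$, or of the
bottom of a free gate, at or to the left of $x_i$.  By Lems.~\ref{l-tube}(ii)
and~\ref{l-split}, $F_i<g^+(x_i)$.  For small $\kappa$, semicontinuity gives the
first of the following inequalities, and the second is symmetric:
\begin{equation}\label{e-strict}
\alpha_G<g^+\quad\mbox{and}\quad g^-<\beta_G\qquad\mbox{on }[u_x,v_x].
\end{equation}

We may take the tube boundaries to be continuous.  Indeed, replace $g^-(x)$ by
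$\sup_{x'}(g^-(x')-L|x-x'|)$ and treat $g^+$ dually.  This shrinks the tubes and
keeps their boundaries monotone.  For large $L$, compactness preserves the
finitely many strict inequalities in (\ref{e-strict}), in
Lem.~\ref{l-tube}(i), and in the definition of compatibility.

Let $\phi_G$ be the maximum of $\alpha_G$ and the $g^-$ of the increasing
members.  Let $\psi_G$ be the minimum of $\beta_G$ and their $g^+$.  Both are
continuous and nondecreasing, and both pass through $u$ and $v$.  For increasing
groups, write $G\leq G'$ if $G=G'$, or if they share a slab and $G$ has the
lower ranks.  Then
\begin{equation}\label{e-order}
G\leq G'\quad\mbox{implies}\quad\phi_G<\psi_{G'}
\mbox{ on their common open $x$-range.}
\end{equation}
To see this, take increasing members $g$ of $G$ and $g'$ of $G'$.  We have
$\alpha_G\leq\alpha_{G'}<\min(\beta_{G'},g'^+)$ and
$g^-<\beta_G\leq\beta_{G'}$.  Finally, $g^-<g'^+$ by Lem.~\ref{l-tube}(i) if
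$G\neq G'$ and by compatibility if $G=G'$.

On the open $x$-range of $G$, define
\[
\Phi_G(x)=\max_{G'\leq G}\phi_{G'}(x),\qquad
\Psi_G(x)=\min_{G'\geq G}\psi_{G'}(x),
\]
over the groups whose open $x$-ranges contain $x$.  Where the range of a group
$G'\leq G$ begins or ends, $\phi_{G'}=\alpha_{G'}\leq\alpha_G\leq\phi_G$.  So
$\Phi_G$ is continuous and nondecreasing, and similarly $\Psi_G$.  By
(\ref{e-order}), $\phi_G\leq\Phi_G<\Psi_G\leq\psi_G$.  Realize $G$ as the graph
of
\[
\rho_G=(1-\theta_G)\Phi_G+\theta_G\Psi_G,
\]
where $\theta_G$ is the least rank in $G$ divided by $n+1$.  This monotone curve
joins $u$ to $v$, lies strictly between $\alpha_G$ and $\beta_G$, and stays in
the tubes of all members.  If $G<G'$, then $\Phi_G\leq\Phi_{G'}$,
$\Psi_G\leq\Psi_{G'}$, and $\theta_G<\theta_{G'}$, so $\rho_G<\rho_{G'}$.

\emph{The other curves.}  Realize decreasing groups by reflection, and
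horizontal and vertical curves by segments.  These segments lie in the tubes
because their endpoints do.  Consider two pieces over a common slab, the
unprimed one of lower rank.  If only the lower is increasing,
$\rho<\beta\leq\beta'\leq\rho'$.  If only the upper is increasing,
$\rho\leq\alpha\leq\alpha'<\rho'$.  Reflection covers a decreasing and a
horizontal piece.

By Lem.~\ref{l-piece}, every realized piece crosses its inner columns strictly
between $l$ and $h$, so it avoids all vertices.  Two horizontal pieces over a
common slab are in weak rank order.  If they have equal heights, they coincide,
since neither contains an endpoint of the other.  A vertical run of a lower rank
lies at or below $l$, and one of a higher rank at or above $h$.  Vertical curves
join consecutive vertices, so they are disjoint or equal.

Thus the realized curves are disjoint from each other's closures and have the
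prescribed order.  This order is acyclic.  A shortest cycle would have no chord,
so it would be a triangle because overlap defines an interval graph, and three
pairwise overlapping curves meet a common vertical line.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t-main}]
Singleton groups are $\delta$-compatible, so Lem.~\ref{l-real} shows that the
output is a $\delta$-refinement.  The other claims are Lems.~\ref{l-time}
and~\ref{l-size}.
\end{proof}

If distances are evaluated with error $\gamma$, each chosen cost in step~1 is
less than $\delta+2\gamma$.  The proof of Lem.~\ref{l-split} uses one cost per
target, so the output error is at most $\delta+2\gamma$, as in MST.

\section{Merging}\label{s-merge}

By Lem.~\ref{l-real}, Thm.~\ref{t-merge} reduces to cutting the bundles into few
compatible groups.  We treat increasing bundles; decreasing ones are symmetric.
Empty groups are discarded and the curves are listed by the sweep of
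Lem.~\ref{l-time}.  Each group is reported once, with its endpoints and its rank
interval.

The idea of part~(a) is that nearby members of a bundle are almost translates of
each other, except at a few places.  We find these places by comparing only
$\bigo(n)$ pairs of curves.  The pairs come from a hierarchy in the style of
Kirkpatrick \cite{kirk}.

Let $S_0$ be the set of increasing curves.  Sweep $S_i$, keeping its current
curves in rank order, and call two curves \emph{neighbors at level $i$} if they
are ever consecutive.  An insertion creates at most two such pairs and a
deletion at most one, so the neighbor graph has average degree at most six.
Repeatedly choosing a vertex of minimum degree gives an independent set of size
at least $|S_i|/7$.  Remove it to obtain $S_{i+1}$.  Since
$|S_i|\leq(6/7)^in$, the construction takes $\bigo(n\log n)$ time.

\begin{lemma}\label{l-path}
Any two increasing members of a group are joined by a path of members that uses
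at most two neighbor pairs from each level.
\end{lemma}
\begin{proof}
We show by downward induction on $i$ that two members in $S_i$ are so joined
using levels $i$ and above.  List the members in $S_i$ from the first to the
second in rank order.  Consecutive ones are neighbors at level $i$.  We are done
if the list has at most two entries.  Otherwise move each end one place inward
if it is not in $S_{i+1}$.  By independence, both ends are now in $S_{i+1}$.
\end{proof}

Use the coordinates $t=(x+y)/2$ and $w=(y-x)/2$.  An extended increasing curve
is the graph of a function $w=e^0(t)$, and its abscissa, $x_e(t)=t-e^0(t)$, is
nondecreasing.  Its $\delta$-tube is $e^\downarrow(t)<w<e^\uparrow(t)$.  Both
boundaries are within $\delta$ of $e^0$, because moving a point of the curve by
$\pm(-\delta,\delta)$ puts it at distance at least $\delta$ from the curve.

Let $\eta_i=\eps\delta/(5(i+1)^2)$.  For each neighbor pair, $e$ and $f$, at
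level $i$, form the function $\omega=e^\uparrow-f^\uparrow$ with step
$\eta=\eta_i$.  For each $e\in S_0$, form $\omega=e^\uparrow-e^\downarrow$ with
step $\eta=\eta_0$.  In both cases, the boundary points of the sets
\[
\{t:\omega(t)\geq j\eta\},\qquad j\in\mathbb{Z},\quad |j|\leq2\delta/\eta+1,
\]
are \emph{marks} of $e$.  Each set is semi-algebraic of bounded complexity, so
it gives $\bigo(1)$ marks.  The number of marks is
$\bigo(\sum_i|S_i|(i+1)^2/\eps)=\bigo(n/\eps)$.

The merging algorithm handles each mark, $t$, of each curve, $e$, as follows.
\begin{enumerate}
\item Compute a number, $X$, within $\delta$ of $x_e(t)$.
\item For each integer $j$ with $|j|\leq3/\eps$, find the increasing bundle, if
  any, that contains $e$ and has $X+j\eps\delta$ in its open $x$-range.
\item Cut that bundle just below and just above the rank of $e$.
\end{enumerate}

\begin{proof}[Proof of Thm.~\ref{t-merge}(a)]
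There are $\bigo(n/\eps^2)$ cuts.  Bundles are disjoint rectangles in the plane
of abscissa and rank, so each cut takes $\bigo(\log n)$ time by point location
\cite{st}.

Let $\tau=(1+\eps)\delta$ and suppose that a group from $u$ to $v$ is not
$\tau$-compatible.  Then $f^-(x)\geq g^+(x)$ for two distinct increasing members
and some $x\in[u_x,v_x]$.  The point $z=(x,g^+(x))$ has $d_g(z)\geq\tau$ and
$d_f(z)\leq-\tau$.  It lies in the box with corners $u$ and $v$, since
$u_y<g^+(u_x)\leq z_y\leq f^-(v_x)<v_y$.  Also $v_x-u_x>\eps\delta$, for
otherwise $d_f(z)\geq d_f(u)-\eps\delta>-\tau$.

No member, $e$, has a mark, $t$, in $I=[t(u),t(v)]$.  If it did, then
$u_x<x_e(t)+\delta$ and $v_x>x_e(t)-\delta$, because $u$ and $v$ are in the
$\delta$-tube of $e$.  The interval $(u_x,v_x)$ is longer than $\eps\delta$, so
it would contain one of the points $X+j\eps\delta$, and $e$ would be alone in
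its group.

Consider a function $\omega$ formed from members.  Their $\delta$-tubes contain
$u$, so $|\omega(t(u))|\leq2\delta$.  As $I$ contains no mark, $\omega$ varies
by less than its step on $I$.  Write
\[
g^\uparrow-f^\downarrow=(g^\uparrow-f^\uparrow)+(f^\uparrow-f^\downarrow)
\]
and expand the first term along the path of Lem.~\ref{l-path}.  The total
varies on $I$ by less than $\eta_0+2\sum_i\eta_i<\eps\delta$.  It is positive at
$t(u)$, hence greater than $-\eps\delta$ at $t(z)\in I$.  But the Lipschitz
property gives $w(z)\geq g^\uparrow+\eps\delta/\sqrt2$ and
$w(z)\leq f^\downarrow-\eps\delta/\sqrt2$ at $t(z)$.  So
$g^\uparrow-f^\downarrow\leq-\sqrt2\,\eps\delta$ there, a contradiction.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t-merge}(b)]
The envelope of $m$ partial functions of bounded complexity has
$\bigo(\lambda_c(m))$ pieces, and two envelopes can be merged in linear time
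\cite{sa}.  Build a balanced binary tree on the ranks.  For a node, $\nu$, let
$X_\nu$ be the set of $x$ at which $\max e^-(x)\geq\min e^+(x)$.  Here
$\tau=\delta$, and $e$ ranges over the increasing curves of $\nu$ whose open
$x$-ranges contain $x$.  The set $X_\nu$ has $\bigo(\lambda_c(|\nu|))$
components.  All these sets are computed bottom up in
$\bigo(\lambda_c(n)\log n)$ time.

Cut each bundle into $\bigo(\log n)$ nodes.  While some node, $\nu$, of a bundle
has $X_\nu$ meeting its open $x$-range, $J$, replace the node by its children.
Each test is a binary search.  The endpoints of the bundle lie in the open tubes
of all members, so $X_\nu$ avoids the parts of $J$ near its ends.  Hence the
final groups are $\delta$-compatible, and each replacement is witnessed by a
whole component of $X_\nu$ inside $J$.  Bundles that contain $\nu$ have disjoint
$J$.  The number of replacements is therefore
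$\bigo(\sum_\nu\lambda_c(|\nu|))=\bigo(\lambda_c(n)\log n)$.
\end{proof}

\section{Lower Bounds}\label{s-lower}

A \emph{pin} at a point, $z$, is a pair of vertical curves with endpoint $z$.
One goes down and is ranked below all non-vertical curves.  The other goes up
and is ranked above them.  Pins in distinct columns preserve $\delta$-accuracy
if every curve that crosses a pin column has a $\delta$-deformation through the
pin.  By Lem.~\ref{l-gate}, no curve of any consistent merged refinement crosses
a pin column.

\begin{proof}[Proof of Thm.~\ref{t-lower}(a--c)]
For (a), put pins at given distinct points of a horizontal segment.  One split
per pin suffices, and any valid chain of the segment lists the pin columns in
sorted order.

For (b) and (c), put pins at $(j,j)$ for $j=1,\ldots,m$ and add $m$ curves over
$[0,m+1]$, ranked by $i=1,\ldots,m$.  For (b), curve $i$ is
$y=x+i\delta/(2m)$ with $\delta=1/10$.  Each chain needs its own increasing
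curve between any two consecutive pins.  For (c), curve $i$ is the polygonal
line through the points $(j,j)$ and $(j+\frac12,j+\frac14+\frac{i}{2m})$.  This
input is $\delta$-accurate for all $\delta>0$.  If $C\delta<1/(10m)$, the $m$
chains have distinct curves over each abscissa $j+\frac12$.
\end{proof}

For (d), we need a lower envelope of segments that is nearly touched from below,
a superlinear number of times, by a few parabolic arcs.  The double induction is
that of Wiernik and Sharir \cite{ws} for envelopes of segments; see also
\cite{sa}.  We add the arcs and control the distances.  Fix an integer $K\geq2$.

\begin{definition}[configuration]
Let $d,m\geq0$, $\mu\geq1$, and $0<\theta\leq1$, and let
$\sigma_0<\cdots<\sigma_m$ be slopes that differ by at least $8\mu$.  A
{\em configuration\/} of depth $d$ consists of a nonempty finite set of points
({\em roots\/}), closed segments, and closed arcs of concave parabolas
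({\em caps\/}).  Each segment and cap has a {\em type\/} in $\{1,\ldots,m\}$.
\begin{enumerate}
\item The roots form clusters, which are translates of
  $\{-j^2(1,\sigma_0):1\leq j\leq K\}$ and are more than $1/\theta$ apart in
  $x$.  Each root is the left end of one segment of each type, $i$, with slope
  within $\theta$ of $\sigma_i$ and $x$-extent more than 1.  There are no other
  segments.
\item The $x$-ranges of the caps and the {\em windows\/} $[p_x,p_x+1]$ of the
  roots, $p$, are pairwise disjoint.
\item Each cap, $c$, has $K$ {\em contact\/} segments, $b_1,\ldots,b_K$, of its
  own type, whose open $x$-ranges contain its $x$-range.  For some $A\geq8\mu$,
  \[
  |b_j-c-A(\xi-j)^2|<\theta,
  \]
  where $\xi\in[1,K]$ is an affine parameter of that range.  Every segment is a
  contact segment of at least $d$ caps.
\item Wherever they overlap, a segment is more than $\mu$ above each cap that it
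  does not contact and each root at which it does not start.
\item The slope from a root to any root or cap point to its right is less than
  $\sigma_m+\mu$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l-config}
Configurations exist for all values of the parameters.
\end{lemma}
\begin{proof}
If $d=0$ or $m=0$, take one cluster, segments of $x$-extent 2, and no caps.
Otherwise use induction on $(d,m)$ in lexicographic order.  The conditions are
invariant under shearing, so assume that $\sigma_m=0$ and set $A=-\sigma_0$.

\emph{The small configuration.}  Take a configuration, $\mathcal{A}$, of depth
$d$ for $\sigma_0,\ldots,\sigma_{m-1}$, $\mu$, and a small
$\theta'\leq\theta$.  Number its clusters $q=1,\ldots,Q$ from right to left.
Root $(q,j)$ has height $y_q+Aj^2$ for some $y_q$.  Slopes between roots are
less than $-7\mu$ by condition~5, so $y_{q+1}\geq y_q+A(K+1)^2$ if $\theta'$ is
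small enough.  For positive numbers $L_q$, define lines and arcs by
\begin{align*}
\ell_{q,j}(X)&=y_q+Aj^2+2A(K+1-j)X/L_q,\\
c_q(X)&=y_q+A\bigl(2(K+1)\xi-\xi^2\bigr),\qquad \xi=X/L_q\in[1,K].
\end{align*}
Then $\ell_{q,j}-c_q=A(\xi-j)^2$.  Since $c_q\leq y_q+A(K+1)^2-A$, the lines
with larger $q$ are at least $2A$ above $c_q$.  So are the lines with smaller
$q$, provided that $L_q/L_{q-1}$ is large.

Let $H$ bound the absolute heights of $\mathcal{A}$ and of the $c_q$.  It does
not depend on the $L_q$.  Set $\mu'=2H+2\mu$.  Choose
$L_1\ll\cdots\ll L_Q<1/(2K)$ so that, in addition, the $c_q$ have disjoint
ranges and the slopes of the $KQ$ lines differ from each other and from zero by
at least $8\mu'$.

\emph{The large configuration.}  Take a configuration, $\mathcal{B}$, of depth
$d-1$ for $\mu'$, $\theta$, and the slopes consisting of zero and those of the
$\ell_{q,j}$.  Its types correspond to the roots of $\mathcal{A}$.  Stretch
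$\mathcal{B}$ horizontally by a large factor, $W$.  Translate its segments and
caps of type $(q,j)$ by the position vector of root $(q,j)$.  For each stretched
root, $P$, of $\mathcal{B}$, add the copy $P+\mathcal{A}$, and add the arcs
$c_q$, stretched by $W$ and translated by $P$.  The new roots are those of the
copies.  Each starts exactly one segment from $\mathcal{B}$.  Give type $m$ to
these segments and to all caps outside the copies.

\emph{Verification.}  In the coordinate $X=x/W$, the widths of the copies and
the horizontal translations tend to zero as $W$ grows.  The copy and the new
caps at $P$ lie in an arbitrarily small enlargement of the old window of $P$,
and the copy overlaps nothing of type $m$ except segments.  The slopes of the
type $m$ segments tend to zero, as do the slopes from a root to the roots and
caps outside its copy.  This gives conditions 1, 2, and~5.

A cap of $\mathcal{B}$ moves together with its contact segments, so it retains
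condition~3.  Over a new cap at $P$, the segment of type $(q,j)$ from $P$
differs from the translate of $\ell_{q,j}$ by at most $\theta/2+\bigo(1/W)$.
Thus the new caps satisfy condition~3, and every type $m$ segment gains one
contact.

Condition~4 remains to be checked for the type $m$ segments.  Their margins over
the caps of $\mathcal{B}$ exceed $\mu'-2H=2\mu$ in the limit.  A segment from
another root of $\mathcal{B}$ that reaches the window of $P$ was more than
$\mu'$ above $P$ and has positive slope.  It clears the copy and the new caps at
$P$ by the same margin.  A segment from $P$ clears the new caps at $P$ that it
does not contact by more than $2A-\theta$.  If it starts at the root $p$ of the
copy, the roots and caps of the copy to the right of $p$ are more than 1 away in
$x$, in directions of slope less than $-7\mu$.  It clears these by more than
$6\mu$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t-lower}(d)]
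Take a configuration with $d=K$, $m=1$, $\mu=1$, and $\theta=1/(12K)$.  If it
has $M$ caps, it has at most $M$ segments and $N=KM$ \emph{contact abscissae},
the points with $\xi=1,\ldots,K$.  Let $H$ bound its absolute heights and let
$D=H+3$.  We first build an input with error $D$ in vertical distance.

For each level $i=1,\ldots,K$, each segment, $b$, and each cap, $c$, form
\[
\mbox{a blue curve } b-D+4i\theta,\qquad
\mbox{a red curve } c+D+(4i+2)\theta.
\]
Join both ends of each curve to the $x$-axis by steep segments, and continue
along the axis to two common endpoints.  Rank the curves by level, with blue
before red in each level.  Blue heights lie in $(-2D,0]$ and red heights in
$[0,2D)$.

Every pair $e\prec f$ has $e-f<2D$.  This is clear unless $e$ is red and $f$ is
blue of a higher level.  In that case $c<b+\theta$ gives $e-f<2D-\theta$ on the
common range of $c$ and $b$, and sufficiently steep joins preserve the bound
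$2D$.  The functions $\min(e,(e+f)/2)$ and $\max(f,(e+f)/2)$, moved slightly
apart, are ordered deformations with vertical error less than $D$.

Put a pin between each two consecutive contact abscissae.  If they belong to one
cap, put it $1/2$ above the cap at the middle value of $\xi$, where all segments
are more than 1 above the cap.  Otherwise put it at height $-H-1$, outside the
ranges of the caps.  Since $(4K+2)\theta<1/2$, every pin is at vertical distance
less than $D$ from every red and blue curve, again for steep joins.  The input
has $n\leq2KM+2(N-1)<4N$ curves.

Apply the map $(x,y)\mapsto(x,\kappa(y+\Sigma x))$, with $\Sigma$ so large that
the red and blue curves become increasing, and set $\delta=\kappa D$.  The
result is $\delta$-accurate.  Its slopes tend to zero with $\kappa$.  So for
small $\kappa$, a point over a red or blue curve that is within Euclidean
distance $\delta$ of it is within vertical distance $D+\theta/2$ of it in the
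original coordinates.

At a contact abscissa of $b$ and $c$, the red curve of $c$ in level $i$ is more
than $2D+\theta$ above the blue curve of $b$ in level $i$.  In a merged
$\delta$-refinement, their chains therefore have distinct curves there, say
$b_i'\prec c_i'$.  The ranks imply that $c_i'$ equals or precedes $b_{i+1}'$.
So at least $K$ distinct curves pass over each contact abscissa.  None of them
crosses a pin column, hence there are at least $KN>Kn/4$ curves.  Take
$K\geq4C$.
\end{proof}

\section{Conclusions}

The time needed to make an approximate subdivision consistent is
$\Theta(n\log n)$, regardless of the number of violations, and this speed costs
no accuracy.  For curves of bounded complexity, the result can always be an
explicit subdivision of linear size if the error may grow by a fixed factor
above one, and not otherwise.  The merging algorithms need a bound on the input
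error and algebraic primitives, which the refinement algorithm does not.  We
have not determined the best dependence on $\eps$ or the exact superlinear size
for $\eps=0$, and we have not implemented the algorithms.

\end{document}
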